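\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Ghost-free sectors of twisted strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a circle, twisted strings acquire an infinite tower of higher spin
states, many of which have negative norm. It has remained open whether
another target space, or a projection, can keep the tower and remove the
ghosts. We show that neither can. In any compactification of the type II
model to four or more dimensions, a positive-norm sector that contains the
graviton and is closed under tree-level interactions has spin at most two.
On a torus, a maximally supersymmetric sector is ghost-free if and only if
it obeys the strong constraint of double field theory. Without
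supersymmetry this equivalence fails: we construct a ghost-free sector,
closed at all multiplicities, with both a momentum mode and a winding mode
of the same circle.
\end{abstract}

\maketitle

\section{Introduction}

Twisted strings are closed strings in which the right-moving creation and
annihilation operators are exchanged \cite{Siegel,HSY,LRR}. In flat space
the type II model reproduces tree-level supergravity, and its tensionless
limit is the ambitwistor string \cite{CT16}.

Casali and Tourkine discovered that the picture changes on a circle
\cite{CT}. Momentum and winding relax the level matching condition, and an
infinite tower of interacting higher spin states appears. They also found
negative-norm states in the tower, and asked whether some other
compactification, extra symmetry or projection could remove them. Lee and
Rosabal returned to this question in their study of the bosonic model
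\cite{LR}, and the mass formula was later extended to tori \cite{BCP}. To
our knowledge the question has not been answered. Listing the ghosts in the
spectrum is not enough, since a projection may keep superpositions of
oscillator states and charges. The known causality bounds on massive higher
spins \cite{CEMZ,AKT} constrain time delays and do not decide the sign of a
norm.

Our main result is that the higher spin tower cannot be separated from its
ghosts. Call a set of states a \textit{sector} if it contains the graviton
and is closed under tree-level interactions (a precise definition is given
below). For the type II model with $D\geq4$ non-compact dimensions we prove
three statements.

(I) For every internal theory, every ghost-free sector has spin at most
two.

(II) On every torus, a sector invariant under the 32 supercharges is
ghost-free if and only if its charges are null and mutually orthogonal. It
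then lies in Kaluza-Klein supergravity in some T-duality frame.

(III) On $S^1\times T^2$ there is a non-supersymmetric ghost-free sector
that contains a momentum mode and a winding mode of the $S^1$. No T-duality
turns all its charges into momenta.

The first statement follows from the way a twisted string emits a graviton,
and uses nothing about the internal theory except its superconformal
algebra. The last one shows that winding can be kept without ghosts at low
spin. We also compute the signature of the spectrum on any torus, and show
that the massless higher spins found in \cite{CT,LR} are not ordinary
particles.

\section{Twisted strings and their sectors}

\paragraph{Review:}
We set $\alpha'=2$ and take the target to be $\mathbb R^{1,D-1}\times\cK$.
Here $\cK$ is any internal theory with left and right $N=1$ superconformal
algebras of the critical central charge, whose weights are bounded below in
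each module. We do not assume that its Hermitian form is positive.

The twisted vacuum is annihilated by the negative modes of the right-moving
fields $\tilde\alpha,\tilde\psi$. We rename them
$\bar\alpha_m=\tilde\alpha_{-m}$ and $\bar\psi_r=\tilde\psi_{-r}$, so that
positive modes annihilate the vacuum on both sides. Then
\begin{equation}
[\alpha^i_m,\alpha^j_{m'}]=-[\bar\alpha^i_m,\bar\alpha^j_{m'}]
=m\,\delta^{ij}\delta_{m+m'},
\label{eq:comm}
\end{equation}
the fermions have the usual anticommutators, and Hermitian conjugation
reverses mode numbers. The operators $i\bar\alpha_m,\bar\psi_r$ therefore
describe an ordinary chiral RNS string at imaginary momentum. Algebraic
results about the ordinary string carry over to the right-movers, but
positivity does not.

We use light-cone coordinates $X^u,X^v$ and momenta with $k^u\neq0$.
Physical states modulo null states are the transverse states that obey the
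mass-shell and GSO conditions, and the transverse oscillators are the Del
Giudice-Di Vecchia-Fubini (DDF) operators \cite{DDF,GSW}. Recall how these
are built. The chiral vertex operator of a massless vector, with transverse
polarisation $i$ and momentum $q$ such that $q^u=q^\perp=0$, is the
integrand of $\alpha^i_m$, where $m$ is fixed by $q\cdot k$. Its matrix
elements between physical states are those of $\alpha^i_m$. Three-point
amplitudes of the twisted string are products of a left and a right chiral
matrix element \cite{HSY}.

\medskip
\paragraph{Spectrum on a torus:}
For $\cK=T^d$, states carry a charge $Q=(P_L,P_R)$ in the Narain lattice,
with $Q^2=P_L^2-P_R^2=2n\cdot w$. We write $p_{L,R}=(k,P_{L,R})$. Let
$N,\bar N\geq0$ be the levels above the GSO ground states. The mass-shell
conditions are \cite{CT,BCP}
\begin{equation}
\begin{gathered}
M^2=P_L^2+2N=P_R^2-2\bar N,\\
N+\bar N=\kappa\equiv-\tfrac12Q^2 .
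\end{gathered}
\label{eq:shell}
\end{equation}
In Green-Schwarz variables the number $d_N$ of chiral states at level $N$
is given by
\begin{equation}
\sum_Nd_Nx^N=16\prod_{m\geq1}\Big(\frac{1+x^m}{1-x^m}\Big)^8 .
\end{equation}
We give the ground states positive norm. By \eqref{eq:comm}, the sign of
the norm of a basis state is the parity of its number of $\bar\alpha$
quanta. Counting right-movers with this sign replaces $1-x^m$ by $1+x^m$,
and the product collapses to $16$.

Thus there are no ghosts at $\bar N=0$, and at every level $\bar N\geq1$
\textit{exactly half} of the states are ghosts, for all values of the
moduli. At charge $Q$ the positive-norm states outnumber the ghosts by
$16d_\kappa$. This is the number of perturbative BPS states \cite{DH} of
the ordinary type II string with that charge.

\medskip
\paragraph{Sectors:}
A sector is a Poincar\'e-invariant subspace $\cS$ of physical states with
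two properties. First, it contains the graviton and the antiparticles of
its states. Second, it is closed: a tree amplitude with all legs but one in
$\cS$, read as a state on the remaining leg, lies in $\cS$. Momenta may be
complex, as they are on the poles of an amplitude.

Elements of $\cS$ may be arbitrary finite superpositions of charges and
oscillator states, and $\cS$ need not be the invariant subspace of a
symmetry. It is \textit{ghost-free} if the Hermitian form is positive
definite on it.

\section{Higher spins require ghosts}

We now prove (I). Single out two non-compact transverse directions, and set
$\alpha^\pm=(\alpha^1\pm i\alpha^2)/\sqrt2$, and likewise for the other
fields. We absorb all remaining transverse directions into $\cK$, which
then has $c=9$ on each side. We fix $k^u$ and work in a frame with
$k^1=k^2=0$. The claim is that $|J^{12}|\leq2$ on a ghost-free sector.

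\medskip
\paragraph{Graviton emission:}
Let a state emit or absorb a graviton of polarisation $e^\pm\otimes e^\pm$
and real momentum $q$ with $q^u=q^\perp=0$. Suppose that $M^2$ decreases by
$2m$. The left level then drops by $m$, while the right level
\textit{rises} by $m$, as in \eqref{eq:shell}. Up to the coupling constant,
the vertex is
\begin{equation}
V^\pm_m=\alpha^\pm_m\,\bar\alpha^\pm_{-m},\qquad
(V_m^\pm)^\dagger=V^\mp_{-m}.
\label{eq:V}
\end{equation}
Every sector is preserved by these operators, for all $m\neq0$.

For $m>0$, let $\nu^\pm_m$ and $\bar\nu^\pm_m$ count the quanta of
$\alpha^\pm_{-m}$ and $\bar\alpha^\pm_{-m}$. From \eqref{eq:comm},
\begin{equation}
\begin{aligned}
(V^\pm_m)^\dagger V^\pm_m&=-m^2\,\nu^\mp_m\,(\bar\nu^\pm_m+1),\\
(V^\pm_{-m})^\dagger V^\pm_{-m}&=-m^2\,(\nu^\pm_m+1)\,\bar\nu^\mp_m .
\end{aligned}
\label{eq:VV}
\end{equation}
Each of these operators is diagonalisable and preserves $\cS$, so $\cS$ is
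spanned by its eigenvectors. If an eigenvector $\Psi\in\cS$ has eigenvalue
$-\mu<0$, then
\begin{equation}
\langle V\Psi,V\Psi\rangle=-\mu\,\langle\Psi,\Psi\rangle ,
\end{equation}
and $\Psi$ and $V\Psi$ cannot both have positive norm. On a ghost-free
sector all the eigenvalues must therefore vanish, which means that
\begin{equation}
\alpha^\pm_m\Psi=\bar\alpha^\pm_m\Psi=0
\quad\text{for all }m>0,\ \Psi\in\cS .
\label{eq:inert}
\end{equation}
This conclusion holds for any positive inner product in which absorption is
adjoint to emission, so redefining the norm does not help. It also applies
to the bosonic and heterotic models. There the graviton itself violates
\eqref{eq:inert}, and no ghost-free sector exists on any $\cK$.

\medskip
\paragraph{The spin bound:}
Condition \eqref{eq:inert} still allows large helicities carried by the
fermions $\psi^\pm$. We exclude these using Lorentz invariance.

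In our frame $\cS$ is preserved by the little group generators
$E^\pm+\bar E^\pm$, the oscillator parts of $J^{\pm v}$. Up to a common
factor \cite{GSW},
\begin{equation}
E^\pm=\sum_{m\neq0}\frac1m:\!\alpha^\pm_{-m}L_m\!:
+\sum_r\psi^\pm_{-r}G_r ,
\label{eq:E}
\end{equation}
where $L_m,G_r$ are the transverse super-Virasoro generators. The
supercurrent is
\begin{equation}
G_r=\sum_m(\alpha^+_m\psi^-_{r-m}+\alpha^-_m\psi^+_{r-m})+g_r .
\end{equation}
The internal generators $g_r,\ell_m$ have $c=9$, so that
\begin{equation}
\{g_r,g_{-r}\}=2\ell_0+3r^2-\tfrac34 .
\label{eq:gg}
\end{equation}

Let $W$ be the span of all products of the $\bar E^\pm$ acting on $\cS$,
including $\cS$ itself. Since $\bar E^\pm$ commutes with the left-movers,
$W$ is annihilated by $\alpha^\pm_{m>0}$ and is preserved by $E^\pm$ alone.
Introduce the helicity current
$j_m=\sum_r:\!\psi^+_{-r}\psi^-_{r+m}\!:$, which obeys
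$[j_m,\psi^\pm_r]=\pm\psi^\pm_{r+m}$. Using $\alpha_0^\pm=0$ and
$\sum_r\psi^\pm_{-r}\psi^\pm_{r+m}=0$, we find for $\Psi\in W$
\begin{equation}
E^\pm\Psi=\sum_{m>0}\alpha^\pm_{-m}\Big(\frac{L_m}m\pm j_m\Big)\Psi
+\sum_r\psi^\pm_{-r}g_r\Psi .
\label{eq:EPsi}
\end{equation}
The result lies in $W$, so it has no $\alpha^\pm$ quanta, and the first sum
must vanish term by term. Comparing the two signs gives $j_m\Psi=0$ for
$m>0$.

By bosonisation, every $\Psi\in W$ is then a sum of filled Fermi seas,
\begin{equation}
\Psi=\sum_\lambda|\lambda\rangle\otimes\Phi_\lambda,\qquad
j_0|\lambda\rangle=\lambda|\lambda\rangle .
\end{equation}
Here $\lambda$ is an integer in the NS sector and a half-integer in the R
sector. The states $\psi^-_r|\lambda\rangle$ vanish for
$r>\lambda-\frac12$, and are linearly independent for
$r\leq\lambda-\frac12$.

Since $E^-\Psi\in W$, it is annihilated by $j_1$. This gives
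$\sum_r\psi^-_{1-r}g_r\Psi=0$, that is
\begin{equation}
g_r\Phi_\lambda=0\quad\text{for }r\geq\tfrac32-\lambda .
\label{eq:g1}
\end{equation}
Only one term of \eqref{eq:EPsi} survives for each $\lambda$:
\begin{equation}
E^-\Psi=\sum_\lambda\pm|\lambda-1\rangle\otimes
g_{1/2-\lambda}\Phi_\lambda .
\end{equation}
Applying \eqref{eq:g1} to this state, we obtain
\begin{equation}
g_r\,g_{1/2-\lambda}\Phi_\lambda=0
\quad\text{for }r\geq\tfrac52-\lambda .
\label{eq:g2}
\end{equation}

Now take $\lambda\geq\frac32$. By \eqref{eq:g1}, the anticommutator
\eqref{eq:gg} with $r=\lambda-\frac32$ annihilates $\Phi_\lambda$. By
\eqref{eq:g1} and \eqref{eq:g2}, so does the one with $r=\lambda-\frac12$.
Their difference is the non-zero number $6(\lambda-1)$, so
$\Phi_\lambda=0$. Exchanging $+$ and $-$ removes $\lambda\leq-\frac32$.

The right-movers obey the same algebra in terms of $i\bar\alpha$ and
$\bar\psi$, so the same argument gives $|\bar\lambda|\leq1$. By
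\eqref{eq:inert} the bosons do not contribute to $J^{12}$. Hence
$|J^{12}|\leq|\lambda|+|\bar\lambda|\leq2$, which proves (I).

The bound is attained by Kaluza-Klein gravitons. As $\cK$ was arbitrary, it
covers orbifolds together with their twisted sectors, and any further
projection of them.

\section{Ghost-free sectors on tori}

\paragraph{Maximal supersymmetry:}
Let $\cS$ be ghost-free and invariant under all supercharges. In terms of
the Green-Schwarz oscillators $\theta^a_m$, the left-moving supercharges
are \cite{GSW}
\begin{equation}
\mathcal Q^a\propto\theta^a_0,\qquad
\mathcal Q^{\dot a}\propto
\gamma^I_{\dot aa}\sum_m\theta^a_{-m}\alpha^I_m ,
\end{equation}
with $I=1,\dots,8$. The commutator of $\alpha^1_m$ with
$\mathcal Q^{\dot a}$ is proportional to $\gamma^1_{\dot aa}\theta^a_m$. So
\eqref{eq:inert} implies that all $\theta^a_{m>0}$ annihilate $\cS$.
Anticommuting these with $\mathcal Q^{\dot a}$ gives the same for all
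$\alpha^I_{m>0}$. The right-movers work in the same way. Thus $N=\bar N=0$,
and only null charges occur.

The anticommutators $\{\mathcal Q^a,\mathcal Q^{\dot a}\}$ and their
right-moving partners give $P_L$ and $P_R$, so $\cS$ splits into charge
eigenspaces. The fermionic zero modes act irreducibly on the 256 ground
states, so each eigenspace is a full multiplet.

Suppose that two charges of $\cS$ are not orthogonal. Passing to an
antiparticle if necessary, we may assume $Q_1\cdot Q_2=-\kappa<0$. Consider
the NS-NS amplitude with charges $(Q_1,Q_2,-Q_2,-Q_1)$. On each side define
$s=-\frac12(p_1+p_2)^2$, $t=-\frac12(k_2+k_3)^2$ and $u=-s-t$, so that
$s_R=s_L-\kappa$. The twisted amplitude is the type II amplitude with the
signs of the right-moving invariants reversed \cite{HSY,CT}:
\begin{align}
\cA_4&\propto F_LF_R\,
\frac{\Gamma(-s_L)\Gamma(-t)\Gamma(-u_L)}
{\Gamma(1-s_R)\Gamma(1-t)\Gamma(1-u_R)}\nonumber\\
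&\propto F_LF_R\,
\frac{\prod_{j=1}^{\kappa-1}(s_L+t-j)}
{t\,\prod_{j=0}^{\kappa}(s_L-j)} .
\label{eq:A4}
\end{align}
For polarisations orthogonal to all momenta, and with
$\epsilon_{ij}=\epsilon_i\cdot\epsilon_j$, the kinematic factor on each
side is \cite{GSW}
\begin{equation}
F=st\,\epsilon_{13}\epsilon_{24}+su\,\epsilon_{23}\epsilon_{14}
+tu\,\epsilon_{12}\epsilon_{34}.
\label{eq:F}
\end{equation}

As $D\geq4$, we can take all polarisations along one non-compact direction
orthogonal to the momenta. Then $F=-(s^2+st+t^2)$. The residue of the last
expression in \eqref{eq:A4} at $s_L=N$, for $0\leq N\leq\kappa$, is a
polynomial in $t$ with leading term
\begin{equation}
\frac{(-1)^{\kappa-N}}{N!\,(\kappa-N)!}\;t^{\kappa+2}.
\end{equation}
States of spin $\kappa+2$ and non-null charge $Q_1+Q_2$ are therefore
produced, which contradicts the closure of $\cS$. As a check, the sign is
$(-1)^{\bar N}$, the norm of the leading Regge state. We conclude that
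\begin{equation}
Q_1\cdot Q_2=0\quad\text{for all charges of }\cS .
\label{eq:strong}
\end{equation}
This is the strong constraint of double field theory \cite{HHZ}. Its
relation to the poles of ordinary string amplitudes was studied in
\cite{BBLR}.

Conversely, \eqref{eq:strong} forces $\kappa=0$, so there are no ghosts.
The states with charges in any totally null sublattice do form a sector, by
charge conservation. A primitive null sublattice splits off a sum of
hyperbolic planes, whose complement is again even, unimodular and of split
signature. Such lattices are unique \cite{Serre}, so $O(d,d;\mathbb Z)$
maps the sublattice into the lattice of pure momenta. The amplitudes are
then those of the flat twisted string with quantised momenta, that is, of
Kaluza-Klein supergravity. This proves (II).

\medskip
\paragraph{Momentum and winding together:}
We now compactify on $S^1\times T^2$ with no $B$-field, and keep only NS-NS
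states with no momentum or winding on $T^2$. Let $Y$ be the complex
coordinate of $T^2$. The separate rotations $J_L,J_R$ of its left- and
right-moving parts are conserved in tree amplitudes of these states. With
$(n,w)$ the charges on the circle, we impose
\begin{equation}
J_L=J_R=n-w,\qquad (n,w)\in\Delta,
\label{eq:sector}
\end{equation}
where
\begin{equation}
\Delta=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,1)\}.
\end{equation}

There are no physical states at $\pm(1,1)$, since $\kappa=-1$ there. At
$(0,0)$ we have the 36 massless states polarised orthogonally to $T^2$,
including the graviton. The remaining states are two complex scalars,
\begin{equation}
\psi^Y_{-1/2}\bar\psi^Y_{-1/2}|1,0\rangle,\qquad
\psi^Y_{-1/2}\bar\psi^Y_{-1/2}|0,-1\rangle ,
\end{equation}
and their conjugates. All these states have positive norm.

The charges of the two scalars have $Q_1\cdot Q_2=-1$, which violates
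\eqref{eq:strong} in every duality frame. In their elastic amplitude,
\eqref{eq:F} gives $F=-s^2$ on each side, and \eqref{eq:A4} becomes
\begin{equation}
\cA_4\propto\frac{s_L\,s_R}{t}.
\end{equation}
Both $s$-channel poles have cancelled.

The first condition in \eqref{eq:sector} is a symmetry projection, but it
leaves ghosts, for instance at $(n,w)=(4,-4)$. The second is not a symmetry
projection. We must therefore show that no amplitude, not even a contact
term, produces a state outside $\Delta$.

\medskip
\paragraph{Closure at all multiplicities:}
The two chiral integrands $I_L,I_R$ of an $\cN$-point amplitude are
multivalued holomorphic top forms on $\mathcal M_{0,\cN}$, with opposite
monodromies. Mizera identified the amplitude prescription of \cite{HSY}
with their intersection number \cite{Mizera17},
\begin{equation}
\cA_\cN\propto\int I_L^{\,c}\wedge I_R ,
\label{eq:int}
\end{equation}
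where $I_L^{\,c}$ is a compactly supported form cohomologous to $I_L$. This
integral localises on trivalent trees \cite{Matsumoto,Mizera19,CFGMM}, and
we recall the argument in the form we need.

Let $D_e=\{x_e=0\}$ be the boundary divisor of a channel $e$. We say that a
form has order $o$ along $D_e$ if it is $x_e^{\,o}$ times a form that is
logarithmic there. Retract a neighbourhood of $D_e$ onto $D_e$ by the two
maps that forget all punctures but one on either side of $e$. Let $H_e$ be
integration along the fibres, $x^\gamma dx/x\mapsto x^\gamma/\gamma$. For
generic kinematics $\gamma\notin\mathbb Z$, and $dH_e+H_ed=1$. The
retraction respects the other divisors, so $H_e$ lowers no order.

With cutoff functions $\rho_e$ equal to one near $D_e$, we can take
\begin{equation}
I_L^{\,c}=\sum_E\pm\prod_{e\notin E}(1-\rho_e)
\bigwedge_{e\in E}d\rho_e\wedge\prod_{e\in E}H_e\,I_L .
\end{equation}
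Here $E$ runs over sets of mutually intersecting divisors, listed in a
fixed order. Since $I_R$ is a holomorphic top form, only the terms with
$|E|=\cN-3$ contribute to \eqref{eq:int}, and these are the trivalent
trees. By Stokes' theorem each gives the residue of
$(\prod_eH_eI_L)\,I_R$ at the corner $x_e=0$. So a tree contributes only if
the orders of $I_L$ and $I_R$ satisfy
\begin{equation}
o_L+o_R\leq0\quad\text{on every internal edge.}
\label{eq:order}
\end{equation}

Now let all legs obey \eqref{eq:sector} except for one arbitrary physical
state $\chi$. By the conservation laws, $\chi$ is an NS-NS state with no
charge on $T^2$ and with $J_L=J_R=n-w$. Put $\chi$ and one other leg in
picture $-1$, and the rest in picture $0$.

Consider an edge, and the legs on the side away from $\chi$. Let their
total charge be $(n,w)$, and set $J=n-w$. When they collide, their
left-moving operator product contains terms of weight $\frac12p_L^2+h$,
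where $h$ is the oscillator weight. Every oscillator has weight at least
equal to the modulus of its charge under $J_L$, except for the modes
$\psi^Y_{-1/2}$ and $\psi^{\bar Y}_{-1/2}$. Each of these occurs at most
once, and they have opposite charges. Hence $h\geq|J|-\frac12$.

If the picture $-1$ leg is among the colliding legs, such a term has order
$\frac12p_L^2+h-\frac12$, including the measure. Otherwise it has order
$\frac12p_L^2+h-1$; in that case the number of fermions is even, so $h$ is
an integer and $h\geq|J|$. In both cases, and likewise on the right,
\begin{equation}
o_L\geq\tfrac12p_L^2+|J|-1,\qquad
o_R\geq-\tfrac12p_R^2+|J|-1 .
\end{equation}
Since $\frac12(p_L^2-p_R^2)=nw$, condition \eqref{eq:order} requires
\begin{equation}
2|n-w|\leq2-nw .
\label{eq:ineq}
\end{equation}
The charge of $\chi$ obeys the same inequality, because $|J_L|\leq N+1$,
$|J_R|\leq\bar N+1$ and $N+\bar N=-nw$.

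Among pairs with $|n|,|w|\leq2$, the solutions of \eqref{eq:ineq} are
exactly the elements of $\Delta$. Indeed, up to an overall sign and the
exchange of $n$ and $w$, the other pairs are $(1,-1)$, $(2,0)$, $(2,\pm1)$
and $(2,\pm2)$, and all of them fail. A sum of two elements of $\Delta$ has
$|n|,|w|\leq2$, so if it obeys \eqref{eq:ineq} it lies in $\Delta$.

Proceeding from the leaves of a contributing tree towards $\chi$, we find
that every edge has charge in $\Delta$, and finally so does $\chi$. The
states \eqref{eq:sector} therefore form a sector, which proves (III).

\medskip
\paragraph{Massless higher spins:}
By \eqref{eq:shell}, the charged massless states on a torus have $P_L=0$,
$N=0$ and $P_R^2=2\bar N>0$. Their left-moving factor is a massless vector
multiplet. Their right-moving factor is a finite-dimensional representation
of the stabiliser $Spin(8,1)$ of the spacelike vector $p_R$.

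Within the span of $P_R$ and the non-compact directions, the vectors
orthogonal to $p_R$ form a $D$-dimensional Minkowski space that contains
$k$. Let $H\subset Spin(8,1)$ be its Lorentz group. The massless little
group $ISO(D-2)$ acts on the right-movers as the stabiliser of $k$ in $H$.

An ordinary massless particle is annihilated by the translations of
$ISO(D-2)$. In a non-trivial irreducible representation of $H$, such
vectors have strictly positive boost weight. The invariant Hermitian form
pairs only opposite boost weights, so these vectors have zero norm. The
$H$-singlets remain, and there the helicity comes from the left-movers and
is at most one. Hence every charged massless state of helicity above one
either has zero norm or is moved by the translations. The higher spins at
the self-dual radius belong to non-unitary, indecomposable multiplets of
the Poincar\'e group.

\section{Discussion}

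We have answered the question raised in \cite{CT,LR} for all
compactifications with at least four non-compact dimensions. The mechanism
is contained in \eqref{eq:V}. In the ordinary string, emitting a graviton
lowers both levels. In the twisted string it moves an excitation from one
side to the other, and so changes the sign of the norm. Only states with no
non-compact bosonic excitation escape, and Lorentz invariance limits these
to spin two.

The sector \eqref{eq:sector} is reminiscent of the generalised
Scherk-Schwarz reductions of double field theory, where the strong
constraint can also be relaxed \cite{GM}. It would be interesting to write
its Lagrangian and compare the two.

Three questions remain open. We have not classified the ghost-free sectors
with less than maximal supersymmetry, beyond the bound (I). Our argument
needs two transverse directions, so it does not cover $D\leq3$. Finally,
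closure has been imposed only at tree level. This strengthens (I) and the
necessity of \eqref{eq:strong}, but we make no claim that the sectors we
found can be completed by loops.

\end{document}
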